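\documentclass[11pt]{article}
\usepackage[left=24mm,right=24mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\hil}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}^2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Mob}{\mathcal{M}}
\newcommand{\BL}{\mathcal{B}_L}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Moments of linear order determine every band-limited\\
Hilbert-valued function on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute factor, how many moments are needed to recover an
arbitrary band-limited function on the sphere from its randomly rotated copies.
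For bandwidth $L$ and values in any separable Hilbert space, order $4000L$ always
suffices, while order $2L-2$ does not. Equivalently, real orbits of $SO(3)$ are
separated by invariants of degree linear in the highest weight, whatever the
multiplicities; the classical bound has order $L^6$. We then show that isotropic
fields with $n$ shapes require order $\Theta(nL)$, and that the worst-case sample
complexity of orbit recovery at noise level $\sigma$ is $\sigma^{\Theta(L)}$. The
proof reads algebraic relations off the squared norms of covariants.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The statistical analysis of isotropic random fields on the sphere rests largely on
the angular power spectrum and on the higher-order polyspectra \cite{MP}. A basic
example of such a field is a fixed function observed after a uniformly random
rotation. Its moments are the polynomial rotation invariants of the function, and
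one would like to know how many of them are needed to recover it. The question
arises in cryo-electron microscopy and tomography \cite{Kam,BBK}, in the description
of atomic environments \cite{Poz} and in the classification of constitutive tensors
\cite{OKA}.

For \emph{generic} functions of bandwidth $L$, third moments go a long way. They
determine a real-valued function up to finitely many orbits when $L\ge 10$
\cite{Fan}, and they determine the orbit itself when at least three spherical shells
are available \cite{BEKK}; see also \cite{Kak,ES}, and \cite{Bal} for the model with
tomographic projections. These results leave out special objects, among them all
those with a symmetry.

Much less is known about \emph{arbitrary} functions. Bandeira, Blum-Smith, Kileel,
Niles-Weed, Perry and Wein \cite{BBK} showed that the sample complexity at noise
level $\sigma$ scales as $\sigma^{2K}$, where $K$ is the least degree in which
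invariants separate the orbits. They observed that the available degree bounds give
weak control of $K$, and called for better ones. On the circle the answer is
$K=2L-1$, by work of Bandeira, Niles-Weed and Rigollet \cite{BNR}. On the sphere,
the best published bounds that we know come from generators of the whole invariant
ring. Jordan's bound for systems of binary forms \cite{Jor} gives $K\le(2L)^6$, and
Derksen's general bound \cite{Der} does not improve on it; see also \cite{DK}. The
rate of growth of $K$ in $L$ has remained open.

We work in the setting of Caponera \cite{Cap}, who lets a spherical field
take values in a Hilbert space and replaces its power spectrum by a sequence of
nonnegative operators. One step of our proof can be phrased in these terms, using the field whose coordinates are
all the \emph{covariants} of the unknown function, up to some degree $k$. Its power
spectrum operators depend on the moments of order at most $2k$, and their kernels
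consist of the algebraic relations satisfied by the function. The problem thus
becomes one of finding enough relations of low degree.

In this paper we prove that $K$ grows \emph{linearly} in $L$, uniformly over the
Hilbert space of values. Section \ref{sec:back} collects background material, and
Section \ref{sec:spec} contains the spectral construction just described. In Section
\ref{sec:main} we prove the main theorem, extend it to fields with several shapes,
and deduce the sample complexity. Two auxiliary facts are proved in the Appendix.

Several ingredients are borrowed. Signature curves of binary forms go back to Cartan
and Olver \cite[Chapter 8]{Olv}, and degrees of signature curves are studied in
\cite{KRV}. Reading equations from the kernel of a moment matrix is standard in the
truncated moment problem \cite{CF}. The reduction to boundedly many components is
the Helly argument of Domokos and Szab\'o \cite{DS}, and our lower bound transplants
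the circle example of \cite{BNR}. What is new is the linear upper bound. It comes
from transferring the equations of the signature curve through squared norms of
covariants, and then resolving the signs that this curve cannot see.

\section{Notation and background}\label{sec:back}

Throughout, $\hil$ is a separable real Hilbert space, $L\ge1$ is an integer, and $R$
is a Haar-distributed element of $SO(3)$.

\paragraph{Harmonic analysis on the sphere}
Let $\Y_\ell$ be the space of real spherical harmonics of degree $\ell$, with
orthonormal basis $\{Y_{\ell,m}\}$. We write $\BL(\hil)$ for the space of functions
\[
f=\sum_{\ell=0}^{L}\sum_{m=-\ell}^{\ell}a_{\ell,m}Y_{\ell,m},\qquad a_{\ell,m}\in\hil .
\]
A \emph{component} of $f$ is a harmonic
$\sum_m\langle a_{\ell,m},h\rangle_\hil Y_{\ell,m}\in\Y_\ell$, for some $\ell$ and
some $h\in\hil$.

Let $T$ be a jointly measurable $\hil$-valued random field on $\s$, with
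$\Ex\|T(x)\|_\hil^2<\infty$ and with rotation-invariant mean and covariance. By
\cite[Proposition 1 and Theorem 1]{Cap}, for each $x$ we have
$T(x)=\sum_{\ell,m}a_{\ell,m}Y_{\ell,m}(x)$ in mean square, where
$a_{\ell,m}=\int_{\s}T\,Y_{\ell,m}$. Moreover, the \emph{power spectrum operator}
$\mathscr F_\ell=\Ex[a_{\ell,m}\otimes a_{\ell,m}]$ is nonnegative, nuclear and
independent of $m$. We do not centre $T$; this affects only $\ell=0$.

\paragraph{Binary forms and covariants}
A \emph{differential of weight} $w\in\mathbb Z$ on the Riemann sphere is an
expression $\varphi(z)(dz)^w$ with $\varphi$ meromorphic. Its pull-back by a
holomorphic map $\psi$ is $\psi^*\varphi=(\varphi\circ\psi)(\psi')^w$. The
differentials of weight $-\ell$ without poles form the space $\Pol_\ell$ of
polynomials of degree at most $2\ell$. A nonzero element of $\Pol_\ell$ has $2\ell$
zeros on the Riemann sphere.

Regard a spherical harmonic as a homogeneous harmonic polynomial and evaluate it at
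$(1-z^2,\mathrm i(1+z^2),2z)$. This classical construction identifies
$\Y_\ell\otimes\C$ with $\Pol_\ell$, and the complexification of $SO(3)$ with the
group $\Mob$ of M\"obius maps, acting by pull-back (see for instance \cite{OKA}).
Rotations about the third axis become the maps $z\mapsto e^{\mathrm i\theta}z$.

Let $W=\Y_{\ell_1}\oplus\dots\oplus\Y_{\ell_N}$ with all $\ell_i\le L$. A
\emph{covariant of type} $j$ is an $\Mob$-equivariant polynomial map
$W\otimes\C\to\Pol_j$, not necessarily homogeneous. An \emph{invariant} is a
covariant of type $0$. The \emph{real} covariants, those mapping $W$ into $\Y_j$,
are the $SO(3)$-equivariant polynomial maps, and they span all covariants over $\C$.
A nonzero covariant of degree at most $k$ has type at most $kL$. Products of
covariants are covariants. So are the Jacobian and the Hessian \cite{Olv}: for
$a\in\Pol_j$ and $b\in\Pol_{j'}$,
\[
[a,b]=j\,ab'-j'a'b\in\Pol_{j+j'-1},\qquad
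\operatorname{Hess}a=2j\,aa''-(2j-1)(a')^2\in\Pol_{2j-2}.
\]
We shall use two standard facts.
\begin{itemize}
\item[(F1)] The form $\nu(a)=\int_{\s}a^2$ extends to an $\Mob$-invariant quadratic
form on $\Pol_\ell$. For $\ell\ge1$ it vanishes on elements with a zero of
multiplicity $2\ell$, since $\Mob$ rescales these arbitrarily. Hence a nonzero real
harmonic has no such zero.
\item[(F2)] Polynomial invariants separate the orbits of a compact group. Hence two
points of $W$ in the same $\Mob$-orbit lie in the same $SO(3)$-orbit.
\end{itemize}

\paragraph{Further notation}
For $u=(u_1,\dots,u_N)\in W$ and $\epsilon\in\{\pm1\}^N$, we set
$\epsilon u=(\epsilon_1u_1,\dots,\epsilon_Nu_N)$. We also define the algebraic group
\[
\mathcal G_u=\{\psi\in\Mob:\ \psi^*u_i=\pm u_i\text{ for every }i\}.
\]

\section{Fields with finitely many shapes: definition and spectral characteristics}
\label{sec:spec}

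For $f\in\BL(\hil)$, let $T_f(x)=f(Rx)$. This field is \emph{strongly isotropic},
meaning that its finite-dimensional distributions are invariant under rotations.

\begin{definition}
Two $\hil$-valued spherical random fields \emph{agree to order} $K$ if their moments
\[
\Ex\prod_{i=1}^k\langle T(x_i),h_i\rangle_\hil,\qquad x_i\in\s,\ h_i\in\hil,
\]
coincide for every $k\le K$.
\end{definition}

\begin{remark}\label{rem:inv}
Integrating against spherical harmonics, we see that these moments carry the same
information as the joint moments of the coefficients, that is, as the angular
polyspectra. Each moment of $T_f$ is an invariant polynomial in the components of
$f$. Conversely, an invariant polynomial equals its own average over rotations.
Thus $T_f$ and $T_g$ agree to order $K$ if and only if every invariant of degree at
most $K$ takes the same value on corresponding tuples of components of $f$ and $g$.
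\end{remark}

We also consider mixtures of such fields.

\begin{condition}\label{cond:mix}
$T(x)=f^{(I)}(Rx)$, where $f^{(1)},\dots,f^{(n)}\in\BL(\hil)$ are deterministic and
$I$ is a random index independent of $R$.
\end{condition}

The next proposition is the only way in which high-order moments enter the proof of
the upper bound. Let $\mathbb K$ be the finite-dimensional space of real covariants
on $W$ of type $j$ and degree at most $k$, endowed with any inner product. For
$u\in W$, define an isotropic $\mathbb K$-valued field $Z_u$ by
\[
\langle Z_u(x),A\rangle_{\mathbb K}=A(u)(Rx),\qquad A\in\mathbb K .
\]

\begin{proposition}[Power spectrum operator of the covariants]\label{prop:kernel}
The $j$-th power spectrum operator of $Z_u$ is determined by the values at $u$ of
the invariants of degree at most $2k$, and its kernel is
$\{A\in\mathbb K:A(u)=0\}$. Consequently, if $u,v\in W$ have the same invariants up
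to degree $2k$, then a covariant of degree at most $k$ vanishes at $u$ if and only
if it vanishes at $v$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
By Schur's orthogonality relations,
\[
\langle\mathscr F_jA,A\rangle_{\mathbb K}
=\Ex\Big(\int_{\s}A(u)(Rx)\,Y_{j,0}(x)\,dx\Big)^2
=\frac1{2j+1}\int_{\s}A(u)^2 .
\]
As a function of $u$, the right-hand side is an invariant of degree at most $2k$. It
vanishes exactly when $A(u)=0$, and $\mathscr F_j$ is nonnegative. This proves the
statement for real covariants. A complex covariant vanishes at a point of $W$
exactly when its real and imaginary parts do.
\end{proof}

\subsection{The $L^2([0,1];\mathbb R)$ case}

Let $\phi$ be a square-integrable density on the unit ball, and set
$f(x)(r)=r\,\phi(rx)$. Then $f$ takes values in $\hil=L^2([0,1];\mathbb R)$, and it
belongs to $\BL(\hil)$ exactly when $\phi$ has angular bandwidth $L$. No restriction
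is placed on the radial dependence. The moments of $T_f$ are the rotationally
averaged correlation functions
\[
\int_{SO(3)}\phi(\rho y_1)\cdots\phi(\rho y_k)\,d\rho ,
\]
up to the radial weights. These are the statistics used by the method of moments in
cryo-electron tomography \cite{BBK}. They are also the $k$-point descriptors of an
atomic neighbour density, which are known to be incomplete for small $k$
\cite{Poz}. The results below show that, at angular resolution $L$, completeness for
all densities is reached when $k$ is of order $L$.

\section{High-order moments}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $f,g\in\BL(\hil)$. If $T_f$ and $T_g$ agree to order $4000L$, then
$g=f\circ\rho$ for some $\rho\in SO(3)$. For $L\ge2$, agreement to order $2L-2$ is
not sufficient, even when $\hil=\mathbb R$.
\end{theorem}

\begin{remark}
Every finite-dimensional real representation of $SO(3)$ whose irreducible summands
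have dimension at most $2L+1$ embeds in some $\BL(\hil)$. Its orbits are therefore
separated by the invariants of degree at most $4000L$. This covers any list of
tensors of order at most $L$ on $\mathbb R^3$. For $O(3)=SO(3)\times\{\pm I\}$,
degree $8000L$ suffices. Indeed, the $SO(3)$-invariants split into even and odd
ones, and the pairwise products of the odd ones determine them up to a common sign.
\end{remark}

\begin{remark}
An orbit closure has degree at most $(2L)^3$, so it is cut out by polynomials of
that degree. Averaging their squares gives the bound $16L^3$ with little effort. The
content of Theorem \ref{thm:main} is the removal of two further powers of $L$. We
have not optimized the constant, and we do not know whether the optimal order is
asymptotic to $2L$. The upper bound concerns real orbits and unprojected
observations. We make no claim about complex orbits or about moments of tomographic
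projections.
\end{remark}

The lower bound is the case $n=1$ of the following statement.

\begin{proposition}\label{prop:lower}
For $L\ge2$ and $n\ge1$, there are infinitely many real-valued fields satisfying
Condition \ref{cond:mix} which have distinct laws and agree to order $n(2L-1)-1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Put $\zeta=x_1+\mathrm ix_2$, and let $p$ be an invariant of degree less than
$n(2L-1)$. Consider
$p(\operatorname{Re}\alpha\zeta^L,\operatorname{Re}\beta\zeta^{L-1})$ as a
polynomial in $\alpha,\bar\alpha,\beta,\bar\beta$. It is unchanged by
$(\alpha,\beta)\mapsto(e^{\mathrm iLt}\alpha,e^{\mathrm i(L-1)t}\beta)$. In each of
its monomials, the net exponents of $\alpha$ and $\beta$ are therefore $-r(L-1)$ and
$rL$ for some integer $r$. Such a monomial has degree at least $|r|(2L-1)$. Hence,
for $f_\theta=\operatorname{Re}(\zeta^L+e^{\mathrm i\theta}\zeta^{L-1})$,
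\[
p(f_\theta)=\sum_{|r|<n}c_re^{\mathrm irL\theta}.
\]
The average of this expression over the angles $\theta+2\pi j/(nL)$, $1\le j\le n$,
equals $c_0$. So the corresponding uniform mixtures agree to the stated order for
all $\theta$.

As an element of $\Pol_L$, $\operatorname{Re}\zeta^L$ is a multiple of
$z^{2L}\pm1$. It has at least four distinct zeros, and so a finite stabilizer. Each
orbit thus contains only finitely many $f_\theta$, and infinitely many of the
mixtures are distinct.
\end{proof}

For the upper bound, we first treat tuples of at most six harmonics.

\begin{condition}\label{cond:tuple}
$W=\Y_{\ell_1}\oplus\dots\oplus\Y_{\ell_N}$, with $N\le6$ and $1\le\ell_i\le L$. The
points $u,v\in W$ have nonzero entries and the same invariants up to degree $4000L$.
\end{condition}

Under this condition, Proposition \ref{prop:kernel} gives the following principle:
\begin{equation}\label{eq:T}
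\text{a covariant of degree at most $2000L$ vanishes at $u$ if and only if it
vanishes at $v$.}
\end{equation}

We write $\ell=\ell_1$ and $u_0=\operatorname{Hess}u_1$. On differentials of weight
$w$, define
\[
\nabla\varphi=\varphi'+\frac w\ell\,\frac{u_1'}{u_1}\,\varphi .
\]
This operation raises the weight by one and satisfies the Leibniz rule. It is the
usual differential on functions, and $\nabla u_1=0$. For $A\in\Pol_j$ we have
$\nabla A=[u_1,A]/(\ell u_1)$. We introduce the differentials
\begin{equation}\label{eq:q}
q=\frac{u_0}{u_1^2}=2\ell\Big(\frac{u_1'}{u_1}\Big)'+\Big(\frac{u_1'}{u_1}\Big)^2,
\qquad
\eta_i=\frac{\nabla u_i}{u_i}=\frac{[u_1,u_i]}{\ell\,u_1u_i},\quad 0\le i\le N,
\end{equation}
of weights $2$ and $1$ respectively. At a zero $z_0$ of $u_1$ of multiplicity $e$,
\begin{equation}\label{eq:pole}
q\sim e(e-2\ell)(z-z_0)^{-2},
\end{equation}
and $e<2\ell$ by (F1). Thus $u_0\ne0$, and $\eta_0$ is well defined.

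Being quotients of covariants, $q$ and the $\eta_i$ commute with the action of
$\Mob$. Neither they nor $\nabla$ change when $u_1,\dots,u_N$ are multiplied by
nonzero constants. We write $q(v)$, $\eta_i(v)$, and so on, for the same expressions
built from $v$. We call $u$ \emph{axial} if $\eta_0=\dots=\eta_N=0$.

\begin{lemma}\label{lem:axial}
The point $u$ is axial if and only if some M\"obius map brings it to the form
$u_i=c_iz^{\ell_i}$, $1\le i\le N$. If $u$ is not axial, then $\mathcal G_u$ is
finite.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:axial}]
We have $\eta_0=q'/q+(2/\ell)u_1'/u_1$. By \eqref{eq:pole}, its residue at a zero of
$u_1$ of multiplicity $e$ is $-2+2e/\ell$. If $u$ is axial, then $u_1$ has exactly
two zeros, each of multiplicity $\ell$, and we may move them to $0$ and $\infty$.
The equation $\eta_i=0$ then gives $u_i=c_iz^{\ell_i}$. Conversely, for such a tuple
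$q=-\ell^2z^{-2}$ and every $\eta_i$ vanishes.

If the algebraic group $\mathcal G_u$ is infinite, then $u$ is annihilated by a
nonzero element of $\mathfrak{so}(3)\otimes\C$. Since $u$ is real, it is annihilated
by the real and imaginary parts of that element. So $u$ is invariant under the
rotations about some axis. Taking this to be the third axis, we get
$u_i=c_iz^{\ell_i}$, and $u$ is axial.
\end{proof}

Suppose now that $u$ is not axial, and fix an index $i_0$ with $\eta_{i_0}\ne0$. Set
\[
U=u_{i_0},\qquad B=\frac{[u_1,U]}{\ell},\qquad \omega=\eta_{i_0}=\frac B{u_1U}.
\]
The covariants $U$ and $B$ have degrees at most $2$ and $3$, so $\omega(v)\neq0$ by
\eqref{eq:T}. We consider the following rational functions, all of weight zero:
\begin{equation}\label{eq:list}
\frac q{\omega^2}=\frac{u_0U^2}{B^2},\qquad
\frac{\nabla\omega}{\omega^2}=\frac{U[u_1,B]}{\ell B^2}-1,\qquad
\frac{\eta_i}\omega=\frac{U[u_1,u_i]}{\ell\,u_iB},\quad 1\le i\le N.
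\end{equation}

\begin{lemma}\label{lem:rigid}
Assume Condition \ref{cond:tuple}, with $u$ not axial. Let $\psi$ be a nonconstant
holomorphic function on a disc such that $\psi^*\omega(v)=\omega(u)$, and such that
$J(v)\circ\psi=J(u)$ for every function $J$ in \eqref{eq:list}. Then $\psi$ is a
M\"obius map, and $\psi^*v=\epsilon u$ for some $\epsilon\in\{\pm1\}^N$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
We shrink the disc so as to avoid all zeros and poles. The function
$r_i=u_i\omega^{\ell_i}$ has weight zero, and
\[
\frac{dr_i}{r_i}=\Big(\frac{\eta_i}\omega+\ell_i\frac{\nabla\omega}{\omega^2}\Big)\omega .
\]
By the hypotheses, $r_i(v)\circ\psi=c_i\,r_i(u)$ for a constant $c_i$. Dividing by
$\omega(u)^{\ell_i}$ gives $\psi^*v_i=c_iu_i$.

Let $s_u$ and $s_v$ be local primitives of $u_1^{-1/\ell}$ and $v_1^{-1/\ell}$.
Since $\psi^*v_1=c_1u_1$, the function $s_v\circ\psi$ is an affine function of
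$s_u$. The two therefore have the same Schwarzian derivative
$\mathcal S(s)=(s''/s')'-\frac12(s''/s')^2$. By \eqref{eq:q},
$\mathcal S(s_u)=-q(u)/(2\ell^2)$, and likewise for $v$. The chain rule for
$\mathcal S$ yields
\[
-\frac{q(u)}{2\ell^2}=-\frac{\psi^*q(v)}{2\ell^2}+\mathcal S(\psi).
\]
The hypotheses also give $\psi^*q(v)=q(u)$. Hence $\mathcal S(\psi)=0$, and $\psi$
is a M\"obius map. Finally, $c_i^2\nu(u_i)=\nu(v_i)=\nu(u_i)>0$, so $c_i=\pm1$.
\end{proof}

At least one of the functions \eqref{eq:list} is nonconstant at $u$. Otherwise,
write $\omega=d\tau$ locally. For small $t$, the maps $\tau^{-1}(\tau+t)$ would
satisfy Lemma \ref{lem:rigid} with $v=u$. Then $\mathcal G_u$ would be infinite,
contrary to Lemma \ref{lem:axial}.

Fix such a function $J=X/Y$, where $Y$ is $B^2$ or $u_iB$, and add to the list
\eqref{eq:list} the function
\[
J_1=\frac{dJ}\omega=\frac{U\,(Y[u_1,X]-X[u_1,Y])}{\ell\,BY^2}.
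\]
All the functions of the enlarged list can be written as $A_1/A_0,\dots,A_m/A_0$,
with the common denominator
\[
A_0=B^5u_1^2\cdots u_N^2 .
\]
The quotients have weight zero and do not change when $u$ is rescaled. So the
nonzero $A_j$ are covariants with the same type and the same degree as $A_0$. That
degree is at most $15+12=27$, and hence the type is at most $27L$.

The \emph{signature map} of $u$ is
\[
\Sigma_u(z)=[A_0(u)(z):\dots:A_m(u)(z)]\in\mathbb P^m .
\]
Its image is an irreducible rational curve $\Gamma$. If $D$ is the degree of
$\Gamma$ and $\delta$ is the degree of $\Sigma_u$ onto $\Gamma$, then
\begin{equation}\label{eq:deg}
D\delta\le54L .
\end{equation}

\begin{lemma}\label{lem:uptosign}
Under Condition \ref{cond:tuple}, there are $\psi\in\Mob$ and
$\epsilon\in\{\pm1\}^N$ such that $\psi^*v=\epsilon u$. Moreover, if $u$ is not
axial, then all but finitely many fibres of $\Sigma_u$ are contained in single
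$\mathcal G_u$-orbits.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:uptosign}]
If $u$ is axial, then so is $v$, by \eqref{eq:T}. Lemma \ref{lem:axial} provides
$\psi\in\Mob$ with $\psi^*v_i=c_iu_i$ for all $i$. Comparing the values of $\nu$
gives $c_i=\pm1$.

Suppose that $u$ is not axial. By Lemma \ref{lem:curve}(i) in the Appendix, $\Gamma$
is the zero set of homogeneous polynomials $P$ of degree at most $D$. For each of
them, $P(A_0,\dots,A_m)$ is a covariant that vanishes at $u$. By \eqref{eq:deg}, its
degree is at most $27\cdot54L=1458L$, so it vanishes at $v$ as well. Applying
\eqref{eq:T} also to $A_0$ and to the numerator of $J_1$, we see that $\Sigma_v$ is
well defined and nonconstant. It therefore maps the Riemann sphere onto $\Gamma$.

Take any point of $\Gamma$ outside a suitable finite set, and let $z_0$ and $z_1$ be
preimages of it under $\Sigma_u$ and $\Sigma_v$. Both maps are local isomorphisms
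onto $\Gamma$ at these points. Hence there is a nonconstant holomorphic germ $\psi$
with $\psi(z_0)=z_1$ and $\Sigma_v\circ\psi=\Sigma_u$. Since $\omega=dJ/J_1$, we
also have $\psi^*\omega(v)=\omega(u)$. Lemma \ref{lem:rigid} now gives the first
claim. The same argument with $v=u$ gives the second.
\end{proof}

The signature map is blind to the signs $\epsilon$. They are recovered from one more
relation, which involves a function of degree as large as $L^2$. Its degree as a
covariant is nevertheless of order $L$, because it is \emph{linear} in that
function.

\begin{lemma}\label{lem:sign}
If Condition \ref{cond:tuple} holds with $v=\epsilon u$, then $\epsilon u$ lies in
the $\Mob$-orbit of $u$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
Suppose first that $u$ is axial. Choose the coordinate $z$ so that
$u_i=c_iz^{\ell_i}$ and $q=-\ell^2z^{-2}$. Let $S\subset\{1,\dots,N\}$ consist of one
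or two indices, with $\sum_{i\in S}\ell_i=2s$ even. For a suitable constant
$\lambda\ne0$, the covariant
\[
u_0^{\,s}\prod_{i\in S}u_i-\lambda\,u_1^{2s}
\]
vanishes at $u$. Its degree is at most $2L+2$, so it vanishes at $\epsilon u$. As
$u_0$ and $u_1^2$ do not depend on the signs, $\prod_{i\in S}\epsilon_i=1$. Thus
$\epsilon_i=1$ whenever $\ell_i$ is even, and the indices with $\ell_i$ odd share a
common sign. If that sign is $-1$, then $\epsilon u$ is the pull-back of $u$ by
$z\mapsto1/z$.

Suppose next that $u$ is not axial. The formula $\psi^*u=\chi(\psi)u$ defines a
homomorphism $\chi:\mathcal G_u\to\{\pm1\}^N$. Assume, for a contradiction, that
$\epsilon$ is not in its image. Some character of $\{\pm1\}^N$ is then trivial on the
image but not at $\epsilon$. In other words, there is $S\subset\{1,\dots,N\}$ with
\[
\prod_{i\in S}\chi_i(\psi)=1\quad\text{for all }\psi\in\mathcal G_u,
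\qquad\qquad\prod_{i\in S}\epsilon_i=-1 .
\]
Consider the nonzero function of weight zero
\[
y=\prod_{i\in S}u_i\,\omega^{\ell_i}=\frac{Y_1}{Y_0},\qquad
Y_1=\prod_{i\in S}u_iB^{\ell_i},\qquad Y_0=\prod_{i\in S}(u_1U)^{\ell_i}.
\]
The covariants $Y_0$ and $Y_1$ have the same type, and degree at most
$6+18L\le24L$. By the choice of $S$, the function $y(u)$ is invariant under
$\mathcal G_u$. By Lemma \ref{lem:uptosign}, it is constant on almost all fibres of
$\Sigma_u$. Hence $y(u)=\bar y\circ\Sigma_u$ for a rational function $\bar y$ on
$\Gamma$.

We bound the degree of $\bar y$ by counting poles with multiplicity. The functions
$J$ and $J_1$ have degree at most $D\delta$ on the Riemann sphere. So $dJ$ has at
most $2D\delta$ poles, and $\omega=dJ/J_1$ has at most $3D\delta$. The differentials
$u_i$ have none. It follows that $y(u)$ has at most $6L\cdot3D\delta$ poles, and
therefore
\[
\deg\bar y\le18LD .
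\]
By Lemma \ref{lem:curve}(ii), we can write $\bar y=P/Q$, where $P$ and $Q$ are
homogeneous polynomials of degree $D+18L\le72L$ and $Q$ does not vanish identically
on $\Gamma$. The covariant
\[
Y_1\,Q(A_0,\dots,A_m)-Y_0\,P(A_0,\dots,A_m)
\]
then vanishes at $u$. Its degree is at most $24L+27\cdot72L=1968L$, so by
\eqref{eq:T} it vanishes at $\epsilon u$. The values of $A_0$ and $Y_0$ at
$\epsilon u$ are nonzero, and we obtain
$y(\epsilon u)=\bar y\circ\Sigma_{\epsilon u}$. But $\Sigma_{\epsilon u}=\Sigma_u$,
whereas $y(\epsilon u)=-y(u)\ne0$. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The negative statement follows from Proposition \ref{prop:lower}. For the positive
one, assume first that $u$ and $v$ satisfy Condition \ref{cond:tuple}. By Lemma
\ref{lem:uptosign}, $v$ lies in the $\Mob$-orbit of some $\epsilon u$. Then
$\epsilon u$ has the same invariants as $v$, so the pair $(u,\epsilon u)$ also
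satisfies Condition \ref{cond:tuple}. By Lemma \ref{lem:sign}, $u$ and $v$ lie in
the same $\Mob$-orbit. By (F2), they lie in the same $SO(3)$-orbit.

Now let $T_f$ and $T_g$ agree to order $4000L$. The first moments show that the
components of degree zero coincide. The second moments show that a component of $f$
vanishes exactly when the corresponding component of $g$ does. For every remaining
pair $(a,b)$ of corresponding components, consider the set
\[
\{\rho\in SO(3):\ b=a\circ\rho\}.
\]
By Remark \ref{rem:inv} and the previous paragraph, any six of these sets have a
common point. In particular each of them is nonempty, and hence a coset of a closed
subgroup. By Lemma \ref{lem:helly} in the Appendix, they all contain a common
rotation $\rho$. Then $g=f\circ\rho$.
\end{proof}

\subsection{Fields with several shapes}

Theorem \ref{thm:main} extends to mixtures, and the competing field may then be any
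strongly isotropic one. By Proposition \ref{prop:lower}, the resulting order is
optimal in both $n$ and $L$, up to an absolute factor. The argument is the familiar
one for finite mixtures \cite{Lin}.

\begin{theorem}\label{thm:mix}
Let $T$ satisfy Condition \ref{cond:mix}, and put $K=8000nL$. Let $T'$ be a jointly
measurable, strongly isotropic $\hil$-valued field with
$\Ex\|T'(x)\|_\hil^K<\infty$. If $T$ and $T'$ agree to order $K$, then they have the
same finite-dimensional distributions.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
We may assume that the $f^{(i)}$ lie in distinct orbits. Let $\hil_0$ be the
finite-dimensional span of their harmonic coefficients. The fields $T$ and $T'$ have
the same power spectrum operators. These vanish for $\ell>L$ and have their ranges
in $\hil_0$. By the spectral representation of Section \ref{sec:back}, $T'$ has a
version that is a random element of $\BL(\hil_0)$, with a rotation-invariant law.

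Let $p_1,\dots,p_r$ be a basis of the real invariants of degree at most $4000L$ on
$\BL(\hil_0)$, and set
\[
\Psi_i(f)=\sum_{j=1}^r\big(p_j(f)-p_j(f^{(i)})\big)^2 .
\]
By Theorem \ref{thm:main}, $\Psi_i$ vanishes exactly on the orbit $O_i$ of
$f^{(i)}$. The nonnegative polynomial $\prod_i\Psi_i$ has degree at most $K$, so its
expectation under $T'$ is zero. Thus $T'$ belongs almost surely to $\bigcup_iO_i$.
For each $j$, it follows that
\[
\Ex\prod_{i\ne j}\Psi_i(T')=\operatorname P(T'\in O_j)\prod_{i\ne j}\Psi_i(f^{(j)}).
\]
The same identity holds for $T$, and the last product is positive. Hence $T$ and
$T'$ give the same mass to every $O_j$. Each orbit carries a unique invariant
probability measure, which concludes the proof.
\end{proof}

\subsection{Sample complexity}

Let $0<\dim\hil<\infty$, and equip $\BL(\hil)$ with the $L^2$ norm. Suppose that we
observe independent copies of $T_f+\sigma Z$, where $Z$ is a standard Gaussian vector
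in $\BL(\hil)$, independent of $R$. Let $s(\sigma,\varepsilon)$ be the least sample
size for which some estimator lies within distance $\varepsilon$ of the orbit of
$f$, with probability at least $2/3$, for every $f$ with $\|f\|\le1$. The passage
from moments to samples below follows \cite{BBK,BNR}.

\begin{corollary}\label{cor:sample}
Let $L\ge2$. For every sufficiently small $\varepsilon>0$ there are $c,C>0$,
depending only on $L$, $\dim\hil$ and $\varepsilon$, such that
\[
c\,\sigma^{4L-2}\le s(\sigma,\varepsilon)\le C\,\sigma^{8000L},\qquad\sigma\ge1 .
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:sample}]
Put $M_k(f)=\Ex\,T_f^{\otimes k}\in\BL(\hil)^{\otimes k}$ and $K=4000L$. For
$k\le K$, averaging Hermite polynomials of $s$ observations gives an unbiased
estimator of $M_k(f)$ with mean square error $O(\sigma^{2K}/s)$. By Theorem
\ref{thm:main} and compactness, orbits in the unit ball at distance at least
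$\varepsilon$ have vectors $(M_k)_{k\le K}$ at distance at least some $\gamma>0$.
The minimum-distance estimator and Chebyshev's inequality give the upper bound.

For the lower bound, take two inequivalent functions $f,g$ from Proposition
\ref{prop:lower} with $n=1$. Rescale them to have norm one and place them along a
unit vector of $\hil$. Let $p_f,p_g$ be the densities of one observation with respect
to the law of $\sigma Z$. Since $M_1=0$, Jensen's inequality gives
$p_g\ge e^{-1/2}$. Expanding in Hermite polynomials, we bound the
$\chi^2$-divergence by
\[
e^{1/2}\,\Ex\,(p_f-p_g)^2(\sigma Z)
=e^{1/2}\sum_{k\ge2L-1}\frac{\|M_k(f)-M_k(g)\|^2}{k!\,\sigma^{2k}}
=O(\sigma^{-(4L-2)}).
\]
Hence the two orbits cannot be told apart with probability $2/3$ from fewer than
$c\,\sigma^{4L-2}$ observations. This proves the claim when $2\varepsilon$ is smaller
than the distance between them.
\end{proof}

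\section*{Appendix}

We record two elementary facts used above. The first is a special case, with an
explicit constant, of the Helly property established in \cite{DS}.

\begin{lemma}\label{lem:helly}
Consider a family of cosets of closed subgroups of $SO(3)$. If every subfamily with
at most six members has a common point, then so does the whole family.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:helly}]
Suppose that the whole intersection is empty. By compactness, we may assume that the
family is finite. After a translation, one member is a proper closed subgroup $H$.
Such a subgroup either has order $12$, $24$ or $60$, or lies in a conjugate of
$O(2)$.

In the first case, start from $H$ and intersect with one member at a time, chosen so
that the intersection shrinks. As long as it is nonempty, the intersection is a
coset, and each step divides its cardinality by an integer larger than one. The
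order of $H$ has at most four prime factors, counted with multiplicity. So the
intersection is empty after at most five steps, a contradiction.

In the second case, the conjugate of $O(2)$ is a union of two circles. Each member
meets each circle in the empty set, in the whole circle, or in a coset of a finite
cyclic group. By the Chinese remainder theorem, pairwise intersecting sets of this
kind have a common point. Hence, on each circle, some two members have no common
point. These members, at most four in all, together with $H$ have empty
intersection, which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\Gamma\subset\mathbb P^m$, $m\ge2$, be an irreducible rational curve of degree
$D$.
\begin{itemize}
\item[(i)] $\Gamma$ is the common zero set of homogeneous polynomials of degree at
most $D$.
\item[(ii)] Let $\bar y$ be a nonzero rational function of degree $e$ on $\Gamma$,
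and let $k\ge D+e/D$ be an integer. Then $\bar y=P/Q$ on $\Gamma$, for homogeneous
polynomials $P,Q$ of degree $k$ with $Q\not\equiv0$ on $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
A general linear projection maps $\Gamma$ birationally onto a plane curve of degree
$D$, and it maps any prescribed point outside $\Gamma$ to a point outside that curve
\cite{Har}. Pulling back the equations of these plane curves gives (i).

For (ii), let $E$ be the space of restrictions to $\Gamma$ of homogeneous polynomials
of degree $k$. Using the plane curve, we get
\[
\dim E\ge\binom{k+2}2-\binom{k-D+2}2=Dk-\frac{D(D-3)}2 .
\]
The normalization of $\Gamma$ is $\mathbb P^1$. On it, the elements of $E$ are binary
forms of degree $Dk$, and $\bar y=y_1/y_0$ for binary forms $y_0,y_1$ of degree $e$.
The spaces $y_0E$ and $y_1E$ lie in a space of dimension $Dk+e+1$. Since
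$Dk\ge D^2+e$,
\[
2\dim E\ge2Dk-D^2+3D\ge Dk+e+3D>Dk+e+1 .
\]
So $y_0P=y_1Q\ne0$ for some $P,Q\in E$.
\end{proof}

\end{document}
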